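# The minimax rate for recovering semipermeable barriers, at every sampling frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planar Brownian motion with unknown semipermeable barriers of smoothness $\beta\ge2$ is sampled $n$ times over a period $T$. We show that the minimax Hausdorff error for locating the barriers is
$$\max\Big\{(\log n/n)^{\beta/(\beta+1)},\ \exp\big(-(\beta+o(1))\sqrt{a_*T}\big)\Big\},$$
where $a_*$ is an explicit function of the stationary density. The first term is sharp up to a constant factor, and the second has the exact constant in the exponent. Thus the dependent samples are as informative as independent ones down to a critical sampling interval $\exp(-(\beta+1+o(1))\sqrt{a_*T})$, below which faster sampling no longer improves the exponent. We also find the leading asymptotics of the time needed to cover a barrier. Finally, we disprove the expectation that the distance between consecutive samples limits the resolution when $T$ is fixed.

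## 1. Introduction

### 1.1 The model

We use the model of Van Werde and Sanders [VS], a planar version of Lejay's snapping out Brownian motion [L]. An *environment* $\theta$ consists of disjoint $C^\infty$ Jordan curves $B_0,\dots,B_m$, with $B_1,\dots,B_m$ inside $B_0$, and rates $\lambda_i^\pm>0$ for $i\geq1$. Let $\Gamma=\bigcup_iB_i$, and let $D$ be the closed region bounded by $B_0$. The $+$ side of a curve is its inside, and $\mathbf n$ is the unit normal pointing to that side. The process solves
$$dX=dW+\sum_i\mathsf s_i(L^i)\,\mathbf n(X)\,dL^i .$$
Here $W$ is a Brownian motion, $L^i$ is the local time on $B_i$, and $X$ lies on side $\mathsf s_i(L^i)$ of $B_i$. We have $\mathsf s_0\equiv+1$. The other $\mathsf s_i$ are independent Markov chains that jump from $\mp1$ to $\pm1$ at rate $\lambda_i^\pm$.

Call the components of $D\setminus\Gamma$ *compartments*. The stationary law is $\mu=\rho\,dx$, where $\rho$ is constant on each compartment and zero outside $D$ (see §2). Its values on the two sides of $B_i$, $i\ge1$, satisfy $\rho_i^+\lambda_i^-=\rho_i^-\lambda_i^+=:\kappa_i$. This determines $\rho$, because the compartments form a tree. Put
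$$a_i=\frac\pi2(\rho_i^++\rho_i^-),\qquad a_*=\min_{0\le i\le m}a_i\qquad(\rho_0^-=0).$$

Fix $\beta\ge2$ and $M\ge1$. Let $\Theta=\Theta(\beta,M)$ be the class of environments such that:

- $D$ lies in the disc $\mathbb B(0,M)$, and $\Gamma$ has reach at least $1/M$;
- the arclength parametrizations of the curves have Hölder $C^\beta$ norm at most $M$;
- all rates lie in $[1/M,M]$.

The case $\beta=2$ corresponds to the curvature bound of [VS]. The number of curves and the rates are unknown.

Unless stated otherwise, $X_0\sim\mu$. We observe $X_0,X_t,\dots,X_{nt}$, put $T=nt$, and estimate $\Gamma$ in Hausdorff distance $d_H$.

### 1.2 Previous results

The best known bounds are those of [VS].

1. For fixed, sufficiently small $t$, the error is $O((\log T/T)^{2/3})$. They expect the exponent to be optimal, and ask about higher smoothness and larger $t$.
2. For fixed $T$ and $t\to0$, typical barrier points hit by the path can be located to within $O(\sqrt t\log(T/t))$. They expect $\sqrt t$ to be optimal.
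3. If $m=0$ and $t\to0$ first, the error is at most $\exp(-\sqrt{cT/|D|})$. They expect an exponential rate for $m>0$ too, and ask how the environment enters it.

They prove no lower bounds. Earlier, [CFLP] gave polynomial rates for estimating $D$ from a reflected Brownian path. Recently, Guillaume [Gu] determined up to constants the time needed to recover the homology of $D$, without semipermeable barriers. For *independent* samples, $(\log n/n)^{\beta/(\beta+1)}$ is the classical rate of boundary estimation [KT, AAL].

### 1.3 New results

Write
$$\varepsilon(a)=\max\big\{(\log n/n)^{\beta/(\beta+1)},\ e^{-\beta\sqrt{aT}}\big\}.$$
Let $\mathcal N_i(\theta,\delta)$ be the set of environments obtained from $\theta$ by displacing $B_i$ alone along its normal, by a smooth function of $C^\beta$ norm at most $\delta$. For $\theta\in\Theta$ and small $\delta$, this set lies in $\Theta(\beta,2M)$.

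**Theorem 1.** *The following limits hold as $T\to\infty$, uniformly in $t\in(0,M]$.*

*(a) There is an estimator $\hat\Gamma$, using only the data, $t$, $\beta$ and $M$, such that for each $\eta\in(0,1)$ there is $C$ with*
$$\sup_{\theta\in\Theta}\mathbb P_\theta\Big(d_H(\hat\Gamma,\Gamma)>C\,\varepsilon\big((1-\eta)a_*(\theta)\big)\Big)\to0 .$$

*(b) For every $\theta\in\Theta$, every $i\in\{0,\dots,m\}$, every $\eta>0$ and every small $\delta>0$, there is $c>0$ with*
$$\inf_{\tilde\Gamma}\ \sup_{\theta'\in\mathcal N_i(\theta,\delta)}\mathbb P_{\theta'}\Big(d_H(\tilde\Gamma,\Gamma')\ge c\,\varepsilon\big((1+\eta)a_i(\theta)\big)\Big)\to1,$$
*where the infimum is over all estimators.*

This answers the questions in items 1 and 3, and covers all sampling rates between them. The lower bound holds near every environment and for each barrier separately.

The constant $a_i$ comes from a cover time. Let $\mathcal T_i(r)$ be the first time $u$ at which $d_H(B_i\cap X_{[0,u]},B_i)\le r$.

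**Theorem 2.** *As $r\to0$, $\mathcal T_i(r)/\log^2(1/r)\to1/a_i$ in probability.*

For $m=0$, the upper bound is [VS, Lemma 6.1]. Theorem 2 is the analogue for barriers of the theorem of Dembo, Peres, Rosen and Zeitouni [DPRZ] on closed surfaces. On the torus the limit law is now also known [DRZ].

The expectation in item 2 is false: already for $\beta=2$, the exponent $1/2$ can be improved to $2/3$.

**Theorem 3.** *Fix $T>0$, let $t\to0$, and put $\varepsilon_t=t^{\beta/(\beta+1)}\log^2(1/t)$. There is an estimator $\hat{\mathcal X}\subset\mathbb R^2$ such that the following holds for every $\theta\in\Theta$, every initial law, and every stopping time $\sigma$ with $X_\sigma\in\Gamma$. With probability tending to one, every point of $\hat{\mathcal X}$ is within $\varepsilon_t$ of $\Gamma$, and $X_\sigma\in\hat{\mathcal X}$ if $\sigma<T$.*

Our estimators use polynomially many explicit counting tests, followed by a search over $\Theta$. We make no claim about the cost of that search, and we do not estimate the rates $\lambda_i^\pm$.

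Constants $c,C$ may change from line to line. In §§2–4 they depend only on $\beta$, $M$ and explicitly fixed parameters.

## 2. Analytic preliminaries

The state space is the disjoint union of the closed compartments. A point $z\in B_i$ thus has copies $z^\pm$ in the adjacent compartments $U^\pm$. On $B_0$, all terms for the $-$ side are omitted. On this space $X$ is strong Markov [VS, Proposition 3.3]. Smoothness and Sobolev norms are understood compartment by compartment, and $[f]=f(z^+)-f(z^-)$.

Consider the form on $H^1\subset L^2(\mu)$ given by
$$\mathcal E(f)=\frac12\int|\nabla f|^2d\mu+\frac12\sum_{i\ge1}\kappa_i\int_{B_i}[f]^2ds .\tag{1}$$
Its generator $\mathcal L$ is $\frac12\Delta$ with the boundary conditions
$$\partial_{\mathbf n}f(z^\pm)=\lambda_i^\mp[f]\ \text{ on }B_i\ (i\ge1),\qquad \partial_{\mathbf n}f=0\ \text{ on }B_0.\tag{2}$$

The compartments are bounded in number and uniformly $C^{1,1}$, so $c\le\rho\le C$ on $D$. The uniform Poincaré inequality on each compartment [BC] and the trace inequality give the first bound below. The $H^2$ estimate for the Neumann problem [Gr, §2.3] gives the second:
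$$\operatorname{Var}_\mu f\le C\mathcal E(f),\qquad \|f\|_{H^2}\le C(\|\mathcal Lf\|_2+\|f\|_2).\tag{3}$$

Let $\varphi_k$ be orthonormal eigenfunctions, with $\mathcal L\varphi_k=-\alpha_k\varphi_k$. They are smooth up to the boundary by elliptic regularity. By Itô's formula, $e^{\alpha_ku}\varphi_k(X_u)$ is a martingale, since (2) makes the reflection term cancel the compensator of the side changes. By (3), the $\varphi_k$ span a uniformly dense subspace of $\operatorname{Dom}\mathcal L$.

Hence $X$ has semigroup $P_u=e^{u\mathcal L}$, with a symmetric density $p_u$ with respect to $\mu$. Its Lebesgue density is $q_u(x,z)=p_u(x,z)\rho(z)$, taken to be zero for $z\notin D$. The same argument applies after adding a drift $\nabla\log\phi$, with $\phi>0$ smooth on $\mathbb R^2$. That process is reversible for $\phi^2\mu$, and its form is (1) with weight $\phi^2$ in both terms.

**Lemma 4.** *We have $p_u\le C(1+1/u)$ for all $u>0$. For $u\le2M$:*

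1. *$\|\mathcal L^kp_u(x,\cdot)\|_2\le C_ku^{-k-1/2}$ and $|\partial_u^kp_u|\le C_ku^{-k-1}$.*
2. *$|p_u(x,z)-p_u(x,z')|\le Cu^{-1}(|z-z'|/\sqrt u)^{1/2}$ for $z,z'$ in the same closed compartment.*
3. *$\mathbb P_x(|X_u-x|>r)\le Ce^{-cr/\sqrt u}$.*
4. *Under $\mathbb P_{z^\pm}$, as $u\to0$, the law of $(X_u-z)/\sqrt u$ converges weakly to the density $\pi^{-1}e^{-|\xi|^2/2}1\{\pm\xi\cdot\mathbf n(z)>0\}$, uniformly in $\theta$ and $z\in\Gamma$.*

*Proof.* Spectral calculus gives $\|\mathcal L^kP_u\|_{2\to2}\le C_ku^{-k}$. By (3) and Agmon's inequality $\|f\|_\infty^2\le C\|f\|_2\|f\|_{H^2}$, we get $\|P_u\|_{2\to\infty}\le Cu^{-1/2}$. The semigroup property gives part 1 and the bound on $p_u$.

For $f=p_u(x,\cdot)$, we have $\|\nabla f\|_4^2\le C\|f\|_{H^1}\|f\|_{H^2}\le Cu^{-5/2}$. Morrey's inequality gives part 2.

For the rest we use [VS, Corollaries 3.11 and 3.12]. They give the following for small $r$, outside an event of probability $C(r+u/r^2)$. The process stays in $\mathbb B(X_0,r)$ up to time $u$. If $X_0\in\Gamma$, it also stays within $Cr^2$ of a reflected Brownian motion in the tangent half-plane on its initial side.

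Taking $r=u^{1/3}$ gives part 4. Taking $r=C'\sqrt u$ bounds the exit probability by $1/2$ for small $u$, and iterating with the strong Markov property gives part 3. For $u\ge c$, part 3 holds because $D$ is bounded. ∎

The next lemma shows that barriers are visible at every sampling interval. For $z\in B_i$ put $J_u(x,z)=\rho_i^+p_u(x,z^+)-\rho_i^-p_u(x,z^-)$.

**Lemma 5.** *There are $t_0,c_0,c>0$ such that for all $z\in\Gamma$:*

*(a) If $u\le t_0$, $\rho_i^\pm>0$ and $|\xi\mp\frac32\mathbf n(z)|\le1$, then $x=z+\sqrt u\,\xi$ lies in $U^\pm$ and $\pm J_u(x,z)\ge2c_0/u$.*

*(b) If $t_0\le u\le M$, then some compartment contains a disc of radius $c$ on which $J_u(\cdot,z)$ has constant sign and $|J_u(\cdot,z)|\ge2c_0/u$.*

*Proof.* (a) By Lemma 4(2), the rescaled densities in Lemma 4(4) are equicontinuous on the discs $|\xi\mp\frac32\mathbf n|\le\frac54$. So they converge uniformly on the concentric discs of radius 1. By symmetry of $p_u$, we get $\pm uJ_u(z+\sqrt u\xi,z)\to\pi^{-1}e^{-|\xi|^2/2}$ there.

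(b) The function
$$u\mapsto\|J_u(\cdot,z)\|_2^2=\sum_ke^{-2\alpha_ku}\big(\rho_i^+\varphi_k(z^+)-\rho_i^-\varphi_k(z^-)\big)^2$$
is log-convex. It is at most $C$ at $t_0/2$, and at least $c$ at $t_0$ by (a). It is therefore bounded below on $[t_0,M]$. So $|J_u(x,z)|\ge c'$ at some point $x$. Lemma 4(2) and the interior ball condition give the disc, after decreasing $c_0$. ∎

For a probability measure $\nu$, define its *resistance*
$$\mathcal R(\nu)=\sup\{|\nu(f)-\mu(f)|^2:\mathcal E(f)\le1\}.$$
By (3), $\mathcal R(\nu)\le CK$ if $\nu\le K\mu$.

Near $B_i$ we use *tubular coordinates* $(s,y)\mapsto\gamma(s)+y\,\mathbf n(\gamma(s))$, where $\gamma$ is an arclength parametrization. They distort lengths by a factor $1+O(|y|)$.

**Lemma 6.** *Fix $K\geq1$ and $\eta>0$, and let $z\in B_i$. Let $\nu^\pm$ be probability measures on $\overline{U^\pm}\cap\mathbb B(z,Kr)$ that give mass at most $Kr'/r$ to every disc of radius $r'$. Put $\nu=(\rho_i^+\nu^++\rho_i^-\nu^-)/(\rho_i^++\rho_i^-)$. If $r\le r_0(K,\eta)$, then*
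$$\mathcal R(\nu)\le(1+\eta)a_i^{-1}\log(1/r).$$

*Proof.* Let $m^\pm(r)$ be the mean of $f$ over the coordinate semicircle of radius $r$ about $z$, on side $\pm$. For $r\le r_1$ with $r_1$ small, Cauchy–Schwarz along rays gives
$$|m^\pm(r)-m^\pm(r_1)|^2\le(1+Cr_1)\frac{\log(r_1/r)}\pi\int_{U^\pm}|\nabla f|^2dx.\tag{4}$$
By Jensen's inequality, $\bar m=(\rho_i^+m^++\rho_i^-m^-)/(\rho_i^++\rho_i^-)$ satisfies
$$|\bar m(2Kr)-\bar m(r_1)|^2\le(1+Cr_1)a_i^{-1}\log(1/r)\,\mathcal E(f).$$

On the unit half-disc, $|f(x)-\bar f|\le C\int|\nabla f(x')||x-x'|^{-1}dx'$, where $\bar f$ is the mean [GT, Lemma 7.16]. So every probability measure $\nu'$ there satisfies
$$|\nu'(f)-\bar f|^2\le C\int|\nabla f|^2\cdot\iint\log\frac4{|x-x'|}\,d\nu'd\nu'.$$
After scaling, the double integral is bounded for $\nu^\pm$ and for the uniform law on a semicircle. With (3), this gives
$$|\nu^\pm(f)-m^\pm(2Kr)|^2\le C_K\mathcal E(f),\qquad|m^\pm(r_1)-\mu(f)|^2\le C_{r_1}\mathcal E(f).\tag{5}$$
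Apply the triangle inequality, choosing first $r_1$ and then $r_0$ small. ∎

The two terms of the minimax rate come from the first two terms of the following denominator.

**Lemma 7.** *Let $0\le V\le1$ with $\mu(V)>0$, let $\nu=V\mu/\mu(V)$, and let $\tau\le M$. Then*
$$\mathbb E\exp\Big(-\sum_{l=0}^kV(X_{l\tau})\Big)\le\exp\Big(-\frac{k\tau}{\mathcal R(\nu)+2\tau/\mu(V)+C}\Big).$$

*Proof.* Let $\|f\|_2=1$, $\mathcal D=\langle f,(I-P_\tau)f\rangle$ and $v=\mu(Vf^2)$. The centred function $g=V/\mu(V)-1$ satisfies $\|g\|_2^2\le1/\mu(V)$ and $\langle g,(-\mathcal L)^{-1}g\rangle=\mathcal R(\nu)$. Since $(1-e^{-x})^{-1}\le1+1/x$, spectral calculus gives
$$|\nu(f)-\mu(f)|^2\le\big(1/\mu(V)+\mathcal R(\nu)/\tau\big)\mathcal D,\qquad\operatorname{Var}_\mu f\le(1+C/\tau)\mathcal D.$$
Also $\nu(f)^2\le v/\mu(V)$. By Cauchy–Schwarz,
$$1=\mu(f)^2+\operatorname{Var}_\mu f\le\Lambda(\mathcal D+v),\qquad\Lambda:=2/\mu(V)+(\mathcal R(\nu)+C)/\tau .$$
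Hence $\langle f,P_\tau f\rangle/\langle f,(1+V)f\rangle=(1-\mathcal D)/(1+v)\le(1+\mathcal D+v)^{-1}\le e^{-1/(\Lambda+1)}$.

So the positive operator $G=(1+V)^{-1/2}P_\tau(1+V)^{-1/2}$ has norm at most $e^{-1/(\Lambda+1)}$. As $e^{-V}\le(1+V)^{-1}$, the expectation is at most $\|G\|^k$. ∎

**Lemma 8.** *Let $\Gamma_1,\Gamma_2$ come from $\Theta$, let $z\in\Gamma_1$, and let $w\le w_0(K)$. Suppose that $\lceil\beta\rceil$ points of $\Gamma_1\cap\mathbb B(z,Kw)$, at mutual distances at least $w$, are each within $Kw^\beta$ of $\Gamma_2$. Then $\operatorname{dist}(z,\Gamma_2)\le C_Kw^\beta$.*

*Proof.* Near $z$, write $\Gamma_2$ as a graph $x_2=f(x_1)$ with $\|f\|_{C^\beta}\le C$. Parametrize $\Gamma_1$ by arclength as $(\gamma_1,\gamma_2)$, starting at $z$. Then $G=\gamma_2-f\circ\gamma_1$ has bounded $C^\beta$ norm and is $O(w^\beta)$ at the given points. So is its Taylor polynomial at $0$ of degree $\lceil\beta\rceil-1$. Lagrange interpolation gives $|G(0)|\le C_Kw^\beta$. ∎

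## 3. The estimators

### 3.1 Probes

Let $w$ be small, and put $h=C_0w^\beta$ and $L=\log(1/w)$. A *probe of scale $w$* consists of an orthonormal coordinate system $(x_1,x_2)$, with second basis vector $e$, and a polynomial $P$ of degree less than $\beta$. Its *strip* and *hull* are
$$S=\{|x_1|\le w,\ h\le x_2-P(x_1)\le2h\},\qquad\bar S=\{|x_1|\le w,\ |x_2-P(x_1)|\le2h\}.$$
The probe *fits $\Gamma$ at $z\in\Gamma$* if its origin is within $w^2$ of $z$, if $|e-\mathbf n(z)|\le w$, and if near $z$ the set $\Gamma$ is the graph of a function $f$ with $|f-P|\le h/2$ on $[-w,w]$. In that case $\Gamma$ separates $S$ from $S-3he$.

Take origins, directions and coefficients from grids of mesh polynomial in $w$. By Taylor's theorem, for large $C_0$ this gives a fixed family of at most $w^{-C}$ probes that contains a fitting probe for every $\theta\in\Theta$ and $z\in\Gamma$.

Let $\tau=\tau(w)$ be the least multiple of $t$ that is at least $w^{\beta+3/2}$. Then $h/\sqrt\tau\le C_0w^{1/4}$. At scale $w$ we use the subsample $Y_k=X_{k\tau}$, $0\le k\le n'=\lfloor T/\tau\rfloor$.

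Let $\mathcal A$ be the finite family of discs of radius $c_1$ centred at the points of $\frac{c_1}2\mathbb Z^2\cap\mathbb B(0,1/c_1)$, where $c_1$ is a small constant. For a probe and $A\in\mathcal A$, define
$$S_x=S\cap(x-\sqrt\tau A),\qquad V_A(x)=|S_x|/\tau,\qquad Q_A=\sum_{k<n'}V_A(Y_k),$$
$$\Delta_A=\sum_{k<n'}\big(1\{Y_{k+1}\in S_{Y_k}\}-1\{Y_{k+1}\in S_{Y_k}-3he\}\big).$$
The probe *fires* if, for some $A\in\mathcal A$, both $Q_A\ge K_0L$ and $|\Delta_A|\ge c_0Q_A/2$. Here $K_0$ is a large constant.

For a probe that fits at $z$, we single out one or two *good discs*.

- If $\tau\le t_0$, then for each side with $\rho_i^\pm>0$ take $A^\pm\in\mathcal A$ containing $\mathbb B(\pm\frac32\mathbf n(z),c_1/2)$.
- If $\tau>t_0$, take one $A\in\mathcal A$ such that $z+\sqrt\tau A$ lies within half the radius of the centre of the disc in Lemma 5(b).

**Lemma 9.** *For small $w$ and any initial law, with probability at least $1-w$ the following hold for all probes of scale $w$.*

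*(a) If a probe fires, its hull meets $\Gamma$.*

*(b) If a probe fits $\Gamma$ and $Q_A\ge K_0L$ for a good disc $A$, it fires.*

*Proof.* Given the past, with $Y_k=x$, the $k$th term of $\Delta_A$ has mean
$$\int_{S_x}\big(q_\tau(x,x')-q_\tau(x,x'-3he)\big)dx'\tag{6}$$
and variance at most $CV_A(x)$. Let $\bar\Delta_A$ be the sum of these means. The terms are bounded, so $\mathbb E\exp(\lambda(\Delta_A-\bar\Delta_A)-C\lambda^2Q_A)\le1$ for $|\lambda|\le1/2$.

Fix $|\lambda|$ with $C|\lambda|\le c_0/8$, and take a union bound. With probability $1-w$, every probe and disc satisfy $|\Delta_A-\bar\Delta_A|\le c_0Q_A/8+CL$. For large $K_0$, this is at most $c_0Q_A/4$ whenever $Q_A\ge K_0L$.

If the hull misses $\Gamma$, it lies in one compartment or outside $D$. By Lemma 4(2), the integrand in (6) is then $O(w^{1/8}/\tau)$. So $|\bar\Delta_A|<c_0Q_A/4$, and the probe does not fire.

If the probe fits, the segment from $x'$ to $x'-3he$ crosses $\Gamma$ at a point $z'=z+O(w)$. The integrand equals $J_\tau(x,z')+O(w^{1/8}/\tau)$. When $\tau>t_0$, we may replace $z'$ by $z$ with the same error. For a good disc, Lemma 5 shows that the integrand has a fixed sign and modulus at least $c_0/\tau$. So $|\bar\Delta_A|\ge c_0Q_A$, and the probe fires. ∎

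### 3.2 Proof of Theorem 1(a)

Run all probes at all dyadic scales $w\in[1/n,1/\log T]$. Call a barrier set $\Gamma'$ from $\Theta$:

- *admissible* if it meets the hull of every fired probe;
- *$w$-supported* if each of its arcs of length $w$ contains a point at which a fired probe of scale $w$ fits $\Gamma'$.

Let $\hat\Gamma$ be an admissible set that is $w$-supported for the smallest possible $w$. If there is none, choose $\hat\Gamma$ arbitrarily. The choice depends on finitely many test outcomes, so it is measurable.

Suppose $\Gamma_1$ is $w$-supported and $\Gamma_2$ is admissible. Then every arc of $\Gamma_1$ of length $6w$ contains a point within $3h$ of $\Gamma_2$. By Lemma 8, all of $\Gamma_1$ is within $Cw^\beta$ of $\Gamma_2$. Using this in both directions, we get $d_H(\hat\Gamma,\Gamma)\le Cw^\beta$ whenever $\Gamma$ is admissible and $w$-supported.

The conclusions of Lemma 9 hold at all scales with probability tending to one, and then $\Gamma$ is admissible. Let $w$ be the least dyadic number with
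$$w\ge\max\big\{(K\log n/n)^{1/(\beta+1)},\ e^{-\sqrt{(1-\eta)a_*T}}\big\},$$
where $K$ is chosen below. For large $T$ this is one of the scales used. It remains to show that $\Gamma$ is $w$-supported.

Fix $z\in B_i$ and a probe fitting at $z$. Put $V=\epsilon\sum_{A\text{ good}}V_A$, with $\epsilon=\eta/(8K_0)$. Then $V\le1$. By Fubini, $\mu(V_A)=\rho_A|S||A|$, where $\rho_A$ is the density on the compartment containing $S+\sqrt\tau A$. In particular, $\mu(V)\ge c\epsilon w^{\beta+1}$.

Next we bound the resistance of $\nu=V\mu/\mu(V)$. If $\tau\le t_0$, then $\nu$ has the form in Lemma 6, with $\nu^\pm$ the law of the sum of independent uniform points of $S$ and $\sqrt\tau A^\pm$. This law gives mass at most $C\min(r'/w,r'/\sqrt\tau)$ to a disc of radius $r'$. So Lemma 6 applies with $r=\max(w,\sqrt\tau)$, provided $\tau$ is below a constant $c_\eta$. If $\tau\ge c_\eta$, then $\nu\le C_\eta\mu$. In both cases, for large $T$,
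$$\mathcal R(\nu)\le(1+\eta/4)L/a_i\le(1-3\eta/4)\,T/L .$$

Either $\tau=t$ or $\tau\le2w^{\beta+3/2}$. In both cases $\tau/w^{\beta+1}\le T/(KL)$ for large $T$. Also $T/L\to\infty$. So for large $K=K(\eta)$ and large $T$,
$$\mathcal R(\nu)+2\tau/\mu(V)+C\le(1-\eta/2)(T-2M)/L .$$
Lemma 7 and Markov's inequality now give
$$\mathbb P(Q_A<K_0L\text{ for all good }A)\le e^{2\epsilon K_0L}e^{-L/(1-\eta/2)}\le w^{1+\eta/4}.$$
Take a union bound over $O(1/w)$ points $z$, spaced at most $w/2$ apart along $\Gamma$. By Lemma 9(b), $\Gamma$ is $w$-supported with probability tending to one. ∎

### 3.3 Proof of Theorem 3

Use the single scale $w=(t\log^2(1/t))^{1/(\beta+1)}$. For small $t$, we have $\tau=t$ and $h\ll\sqrt t\ll w$. Let $\hat{\mathcal X}$ be the set of points within $\varepsilon_t$ of every admissible set. The first assertion follows from Lemma 9(a).

Start the process at $z\in B_i$, in tubular coordinates centred at $z$. Until it leaves the tube, Itô's formula gives
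$$d|y|=dW^1+O(1)\,du+dL^i,\qquad ds=(1+O(|y|))\,dW^2+O(1)\,du,$$
with independent Brownian motions $W^1,W^2$. This holds regardless of side changes, and has two consequences.

(i) After Brownian rescaling by $w$, the triple $(s,|y|,L^i)$ converges to reflected Brownian motion in a half-plane together with its local time. This follows from continuity of the Skorokhod map.

(ii) By Girsanov's theorem, the law of $|y|$ on $[0,w^2]$ is within $o(1)$ in total variation of that of a one-dimensional reflected Brownian motion.

We also use [VS, Lemma 5.6]. Let $I\subset(1,2)$ be an interval centred at $3/2$, and let $\eta\in(0,1)$. For large $k$ and any $u\in[0,1)$, with probability at least $1-\eta$, at least $c_I\eta\sqrt k$ of the values $|W^1_{u+l}|$, $0\le l\le k$, lie in $I$.

Take $I=[\frac32-\frac{c_1}4,\frac32+\frac{c_1}4]$ and a probe fitting at $z$. Each sample with $|s|\le w/2$ and $|y|/\sqrt t\in I$ contributes at least $ch/\sqrt t$ to $Q_{A^+}+Q_{A^-}$. Up to time $w^2/\log(1/t)$, we have $|s|\le w/2$ with probability $1-o(1)$. So by (ii), with probability $1-\eta-o(1)$,
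$$Q_{A^+}+Q_{A^-}\ge\frac{c\eta\,wh}{t\sqrt{\log(1/t)}}\ge c\eta\log^{3/2}(1/t)\ge2K_0L .$$
As $\eta$ is arbitrary, the probe fires with probability tending to one.

Now centre the coordinates at $X_\sigma$ and put $\sigma_0=\sigma$. Let $\sigma_l$ be the first time after $\sigma_{l-1}$ at which $X$ is on the same curve with $|s|\ge|s(X_{\sigma_{l-1}})|+10w$. By (i), for $l<\lceil\beta\rceil$ we have $\sigma_l-\sigma=O_{\mathbb P}(w^2)$ and $|X_{\sigma_l}-X_\sigma|=O_{\mathbb P}(w)$.

On $\{\sigma<T\}$, outside an event of probability $o(1)$, all the times $\sigma_l+w^2$ precede $T-2t$. By the strong Markov property, probes fitting at all the points $X_{\sigma_l}$ then fire, again outside an event of probability $o(1)$. By Lemma 8, all admissible sets pass within $O_{\mathbb P}(w^\beta)$ of $X_\sigma$. Since $w^\beta=o(\varepsilon_t)$, the theorem follows. ∎

## 4. Unvisited parts of a barrier

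**Proposition 10.** *Fix $b<1$. As $L\to\infty$, uniformly in $\theta\in\Theta$, in $i$, and in $T\le bL^2/a_i$, with probability tending to one there is $z\in B_i$ such that $X_{[0,T]}$ avoids $\mathbb B(z,e^{-L}/2)$.*

We use a truncated second moment. Truncating at finitely many scales and leaving the coarsest scales free are ideas from the cover time literature [DPRZ, BK, S]. We replace excursion counts by Girsanov densities, truncated as in Berestycki's treatment of multiplicative chaos [B]. Drifts with disjoint supports give exactly uncorrelated densities, so no decoupling estimate is needed.

*Proof.* **Step 1: the densities.** Choose $\delta>0$ with $1/\delta$ an integer and $\sqrt b<1-5\delta$. Put $\ell_0=4\delta L$, $\ell_1=(1-\delta)L$ and $\epsilon=L^{-2/3}$. Choose a smooth nonincreasing $F$ with
$$F=1\text{ on }(-\infty,\ell_0],\qquad F=\epsilon\text{ on }[\ell_1,\infty),\qquad|F'|\le1/(\ell_1-\ell_0).$$
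On $[\ell_0,\ell_1]$ we have $F(\ell)\ge\max\{\epsilon,(\ell_1-\ell)/L\}$. Hence $\int_0^{\ell_1}F^{-2}\le CL/\epsilon$.

In tubular coordinates for $B_i$, take centres $(s_j,0)$ with $s_j=je^{-L}$, for $1\le j\le N=\lfloor e^L/M\rfloor$. Let $\ell^j(x)$ be minus the logarithm of the coordinate distance from $x$ to $(s_j,0)$. Put $\phi_j=F(\ell^j)$, extended by 1 outside the chart, and $b_j=\nabla\log\phi_j$. For a Borel set $A$, define
$$Z_j(A)=\exp\Big(\int_0^T(1_Ab_j)(X)\cdot dW-\frac12\int_0^T(1_A|b_j|^2)(X)\,du\Big),\qquad Z_j=Z_j(\mathbb R^2).$$
Then $Z_j=Z_j(A)Z_j(A^c)$. The drifts are bounded, so
$$\mathbb E[Z_j(A)Z_k(A')]=1\quad\text{whenever }1_Ab_j\cdot1_{A'}b_k\equiv0.\tag{7}$$

Let $\mathcal W_j$ be the thin wedge $\{|y|\le2|s-s_j|/L\}$. Let $G_j$ be the event that:

1. $\log Z_j(\{\ell^j<\ell\})\le\ell-\ell_0+\delta L$ for each multiple $\ell$ of $\delta L$ in $[\ell_0,L]$;
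2. $\log Z_j(\mathcal W_j)\le\delta L$;
3. $X_{[0,T]}$ avoids $\{\ell^j\ge L\}$.

Put $\mathcal Z=N^{-1}\sum_jZ_j1_{G_j}$. We show that $\mathbb E\mathcal Z\to1$ and $\mathbb E\mathcal Z^2\le1+o(1)$. Then $\mathbb P(\mathcal Z>0)\to1$, which proves the proposition.

**Step 2: the first moment.** Under $Z_j\mathbb P$, the process has the additional drift $b_j$. Its stationary law $\mu_j\propto\phi_j^2\mu$ is within $o(1)$ of $\mu$ in total variation. So it suffices to show that $G_j$ has probability $1-o(1)$ for the stationary drifted process. Write $\mathcal E_j$ for its form.

Under this law, $\log Z_j(A)=\mathcal M+\frac12\langle\mathcal M\rangle$, where $\mathcal M$ is a martingale with $\langle\mathcal M\rangle=\int_0^T(1_A|b_j|^2)(X)\,du$. In log-polar coordinates $(\ell',\vartheta)$ about the centre, on side $\pm$,
$$|b_j|^2d\mu_j=(1+o(1))F'(\ell')^2\rho_i^\pm\,d\ell'd\vartheta .$$
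Hence $\mathbb E\langle\mathcal M\rangle=O(L)$ for every $A$, and $\mathcal M=O_{\mathbb P}(\sqrt L)$. The wedge has angle $O(1/L)$, so for it $\mathbb E\langle\mathcal M\rangle=O(1)$. This gives condition 2.

For condition 1, define $g$ by $g\,d\mu_j=1\{\ell'<\ell\}F'(\ell')^2\rho_i^\pm d\ell'd\vartheta$. Then $\mu_j(g)=O(1/L)$ and
$$\frac T2\mu_j(g)\le\frac{a_iT(\ell-\ell_0)}{(\ell_1-\ell_0)^2}\le\ell-\ell_0 .$$
The measure $g\mu_j$ is a mixture of uniform measures on semicircles of radii $r\ge e^{-\ell_1}$. Use (4) with the weight $\phi_j^2$ inserted in the Cauchy–Schwarz step. Then use (3) and (5), with a fixed $r_1$, together with $\mu_j\le C\mu$ and $\mathcal E\le C\epsilon^{-2}\mathcal E_j$. This gives
$$|m^\pm(r)-\mu_j(f)|^2\le C\Big(\int_0^{\ell_1}F^{-2}+\epsilon^{-2}\Big)\mathcal E_j(f)\le CL^{5/3}\mathcal E_j(f).$$
By the spectral theorem,
$$\operatorname{Var}\int_0^Tg(X)\,du\le2T\sup_{\mathcal E_j(f)\le1}\operatorname{Cov}_{\mu_j}(g,f)^2\le CT\mu_j(g)^2L^{5/3}=o(L^2).$$
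Chebyshev's inequality gives condition 1.

For condition 3, we use the maximal inequality of Kipnis and Varadhan [KV]. For a stationary reversible process and a continuous $f$ in its form domain,
$$\mathbb P\Big(\sup_{u\le T}|f(X_u)|\ge1\Big)\le C\sqrt{\|f\|_2^2+T\mathcal E_j(f)}.$$
Let $f$ rise linearly in $\ell^j$ from 0 at $\ell_1$ to 1 at $L$, and be constant beyond these values. Then $\|f\|_2\to0$ and $T\mathcal E_j(f)\le CT\epsilon^2/(\delta L)=O(L^{-1/3})$. Hence $\mathbb E\mathcal Z\to1$.

**Step 3: the second moment.** Put $d=|s_j-s_k|$. If $d>2e^{-\ell_0}$, then $\mathbb EZ_jZ_k=1$ by (7).

Otherwise let $\ell$ be the least multiple of $\delta L$ in $[\ell_0,L]$ with $e^{-\ell}\le d/L$, or $\ell=L$ if there is none. Put $A=\{\ell^j\ge\ell\}$. Either $A\subset\mathcal W_k$ or $b_j=0$ on $A$. In both cases (7) gives $\mathbb E[Z_j(A)Z_k(\mathcal W_k^c)]=1$. On $G_j\cap G_k$, conditions 1 and 2 bound the remaining factors $Z_j(A^c)$ and $Z_k(\mathcal W_k)$. Therefore
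$$\mathbb E[Z_jZ_k1_{G_j\cap G_k}]\le e^{\ell-\ell_0+2\delta L}\le\frac{L\,e^{L-\ell_0+3\delta L}}{\max(1,|j-k|)} .$$
These pairs contribute at most $CL^2e^{-\delta L}=o(1)$ to $\mathbb E\mathcal Z^2$. ∎

**Proof of Theorem 2.** Proposition 10 gives the lower bound.

For the upper bound, let $I\subset B_i$ be a closed arc of length $r$. Functions in the form domain of the process killed on hitting $I$ have zero trace on both copies of $I$ [FOT, §4.4]. Apply Lemma 6 with $\nu^\pm$ the normalized arclength on these copies, and use (3). For such functions,
$$\|f\|_2^2\le\big((1+\eta)a_i^{-1}\log(1/r)+C\big)\mathcal E(f).$$
So $I$ is missed up to time $T$ with probability at most $\exp\big(-T/((1+\eta)a_i^{-1}\log(1/r)+C)\big)$. For $T=(1+2\eta)a_i^{-1}\log^2(1/r)$, this is $o(r)$. A union bound over $O(1/r)$ arcs covering $B_i$ finishes the proof. ∎

## 5. Proof of Theorem 1(b)

From now on, constants may depend on $\theta$, $\delta$ and $\eta$.

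### 5.1 A hypercube of environments

Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1=\chi(0)$. For small $w$, put $h=c_\delta w^\beta$ and $s_j=3jw$, for $1\le j\le N\le|B_i|/(3w)$. For $\omega\in\{0,1\}^N$, let $\theta_\omega$ be obtained by displacing $B_i$ along its normal by
$$\psi_\omega(s)=h\sum_j\omega_j\chi\big((s-s_j)/w\big).$$
For small $c_\delta$, all $\theta_\omega$ lie in $\mathcal N_i(\theta,\delta)$. Their barrier sets are at Hausdorff distance at least $h$ from each other. So an estimate with error below $h/2$ determines $\omega$.

Let $\omega^j$ be $\omega$ with its $j$th bit flipped. The environments $\theta_\omega$ and $\theta_{\omega^j}$ agree outside the cell
$$R_j=\{|s-s_j|\le w,\ |y|\le2h\},$$
and their stationary densities there have ratio $1+o(1)$.

**Lemma 11.** *Suppose that for each $\omega$ and $j$ there is a statistic $\Lambda_j^\omega\ge0$ with $\mathbb P_{\omega^j}\ge\Lambda_j^\omega\mathbb P_\omega$ as measures. Suppose that $\sum_j\Lambda_j^\omega\to\infty$ in $\mathbb P_\omega$-probability, uniformly in $\omega$. Then $\sup_{\hat\omega}\min_\omega\mathbb P_\omega(\hat\omega=\omega)\to0$.*

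*Proof.* For any $K>0$,
$$K\sum_\omega\mathbb P_\omega\Big(\hat\omega=\omega,\ \sum_j\Lambda_j^\omega\ge K\Big)\le\sum_{\omega,j}\mathbb P_{\omega^j}(\hat\omega=\omega)=\sum_{\omega}\sum_j\mathbb P_\omega(\hat\omega=\omega^j)\le2^N.$$
So the average success probability is at most $1/K+o(1)$. ∎

### 5.2 The exponential term

This bound holds even if the whole path is observed. Take $w=e^{-\sqrt{(1+\eta)a_iT}}$ and $N=\lfloor|B_i|/(3w)\rfloor$.

By pathwise uniqueness, the processes in $\theta_\omega$ and $\theta_{\omega^j}$, with the same starting point and noise, agree until they hit $R_j$. So we may take $\Lambda_j^\omega=\frac121\{X_{[0,T]}\cap R_j=\emptyset\}$.

We have $a_i(\theta_\omega)\to a_i(\theta)$ uniformly in $\omega$. So Proposition 10 applies in $\Theta(\beta,2M)$ with $L=\sqrt{(1+\eta/2)a_iT}$. The unvisited disc contains at least $ce^{-L}/w\to\infty$ cells. Lemma 11 gives the lower bound $h/2=c\,e^{-\beta\sqrt{(1+\eta)a_iT}}$.

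It remains to treat the case where the polynomial term in $\varepsilon((1+\eta)a_i)$ is the larger one. Then $T\ge c\log^2n$. Choose $w$ and $N$ by
$$wh=\alpha\frac{\log n}n,\qquad N=\lfloor n^\gamma\rfloor,\qquad\gamma=\frac1{20\beta},$$
where $\alpha$ is a small constant fixed in §5.4. Then $Nw\to0$, and
$$\frac{wh}t\le\frac{C\alpha}{\log n},\qquad\sqrt{h/w}\le n^{-1/6+o(1)}.\tag{8}$$

### 5.3 A bump is almost invisible from outside its cell

A bump also affects the path between sampling times. We must show that this carries negligible information. We first bound Fisher informations in the fixed smooth environment $\theta$.

**Lemma 12.** *Let $g_u=p_u+n^{-2}$. For $n^{-4}\le u\le M$ and all $z$,*
$$\int\frac{|\nabla_zg_u(x,z)|^2}{g_u(x,z)}\mu(dx)\le\frac{C\log^2n}u,\qquad\int\frac{|\partial_ug_u(x,z)|^2}{g_u(x,z)}\mu(dx)\le\frac{C\log^2n}{u^2}.$$

*Proof.* By elliptic regularity and Lemma 4(1), $f=p_u(x,\cdot)$ satisfies $\|f\|_{H^2}\le Cu^{-3/2}$ and $\|f\|_{H^4}\le Cu^{-5/2}$. Agmon's inequality gives $\|f\|_{C^2}\le Cu^{-2}$. We claim that
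$$|\nabla_zp_u|^2\le Cu^{-2}p_u,\qquad|\partial_up_u|^2\le Cu^{-3}p_u.\tag{9}$$

We use Glaeser's argument. Suppose $\varphi\ge0$ and $|\varphi''|\le H$ on $[0,d]$, and $\varphi(0)\le CHd^2$. Taylor expansion at the point $c\sqrt{\varphi(0)/H}$ gives $\varphi'(0)\ge-C'\sqrt{H\varphi(0)}$.

Apply this in both time directions, with $H=Cu^{-3}$ and $d=u/2$, to get the second bound in (9). In space, take $H=Cu^{-2}$ and $d\asymp1$. Away from $\Gamma$, the argument applies in every direction. Near $\Gamma$, it applies both ways along parallel curves, and along the normal into the compartment.

It remains to bound a positive derivative $b=\varphi'(y)$, where $\varphi(y)$ is the value of $f$ at depth $y$ along an inward normal. If $y\ge b/(2H)$, then $\varphi'\geq b/2$ on $[y-b/(2H),y]$, so $\varphi(y)\ge b^2/(4H)$. Otherwise $\varphi'\ge b/2$ on $[0,y]$. Then (2) and $f\ge0$ give
$$b\le2\varphi'(0)\le2M\varphi(0)\le2M\varphi(y)\le C\sqrt{H\varphi(y)}.$$
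This proves (9).

Finally, split at $|x-z|=C\sqrt u\log n$. Symmetry and Lemma 4(3) give $\int(p_u/g_u)\,d\mu(x)\le Cu\log^2n$. Combine this with (9). ∎

Write $q^\omega$ for the Lebesgue transition density over time $t$ in $\theta_\omega$, and $D_\omega$ for the domain.

**Proposition 13.** *For large $n$, uniformly in $\omega$ and $j$,*
$$\iint_{(D_\omega\setminus R_j)^2}\Big(\sqrt{q^\omega(x,z)}-\sqrt{q^{\omega^j}(x,z)}\Big)^2dx\,dz\le n^{-9/8}.$$

*Proof.* We pull $\theta_\omega$ back to $\theta$ and differentiate a divergence between the two heat flows. This follows the entropy method of [BRS], with Le Cam's divergence in place of entropy.

**Step 1: pulling back.** Put $v=\sqrt{wh}$ and $\epsilon^2=Nwh\sqrt{h/w}$. The diffeomorphism
$$\Phi=\Phi_\omega:(s,y)\mapsto\big(s,\ y+\psi_\omega(s)\chi(y/v)\big)$$
maps $\theta$ to $\theta_\omega$. It is the identity outside the union $\mathcal K$ of the boxes $\mathcal K_l=\{|s-s_l|\le w,\ |y|\le v\}$. Also $|D\Phi-I|\le Ch/v$ and $|\mathcal K|(h/v)^2\le C\epsilon^2$.

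Let $\mathsf J=\det D\Phi$ and $\mathsf A=\mathsf J(D\Phi)^{-1}(D\Phi)^{-\top}$. Let $\mathsf S$ be the arclength Jacobian of $\Phi$ on $\Gamma$. The displacement is normal and $\beta\geq2$, so $\mathsf S-1=O(h+h^2/w^2)=O(h)$. Thus
$$\int\big(|\mathsf A-I|^2+|\mathsf J-1|^2\big)d\mu+\int_\Gamma|\mathsf S-1|^2ds\le C\epsilon^2.\tag{10}$$

Let $p_u^\omega$ be the kernel of $\theta_\omega$ with respect to the unnormalized reversible measure $(\rho\circ\Phi^{-1})\,dx$. Put
$$f=p_u^\omega(\Phi x,\Phi z)+n^{-2},\qquad g=p_u(x,z)+n^{-2}.$$
As functions of $z$, these satisfy, for all smooth $\zeta$,
$$\int\partial_uf\,\zeta\,\mathsf J\,d\mu=-\tilde{\mathcal E}(f,\zeta),\qquad\int\partial_ug\,\zeta\,d\mu=-\mathcal E(g,\zeta).$$
Here $\tilde{\mathcal E}$ is (1) with $\mathsf A$ inserted in the first term and $\mathsf S$ in the second.

**Step 2: a differential inequality.** Let $\Psi=(f-g)^2/(f+g)$. It lies between $(\sqrt f-\sqrt g)^2$ and twice that quantity. With $\Sigma=f+g$ and $b=(f-g)/\Sigma\in[-1,1]$, its partial derivatives are $\Psi_f=2b-b^2$ and $\Psi_g=-2b-b^2$. For fixed $x$,
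$$\frac d{du}\int\Psi\,\mathsf J\,d\mu=-\big(\tilde{\mathcal E}(f,\Psi_f)+\tilde{\mathcal E}(g,\Psi_g)\big)+(\tilde{\mathcal E}-\mathcal E)(g,\Psi_g)+\int(\mathsf J-1)\,\partial_ug\,\Psi_g\,d\mu .$$
Direct calculation gives
$$\Sigma\nabla b=(1-b)\nabla f-(1+b)\nabla g,\qquad[f][\Psi_f]+[g][\Psi_g]=(\Sigma^++\Sigma^-)[b]^2.$$
Hence
$$\tilde{\mathcal E}(f,\Psi_f)+\tilde{\mathcal E}(g,\Psi_g)=\int\Sigma\,\mathsf A\nabla b\cdot\nabla b\,d\mu+\frac12\sum_{l\ge1}\kappa_l\int_{B_l}\mathsf S\,(\Sigma^++\Sigma^-)[b]^2ds .$$
We have $|\nabla\Psi_g|\le4|\nabla b|$, $|[\Psi_g]|\le4|[b]|$, $|\Psi_g|\le3|b|$ and $gb^2\le\Psi$. By Young's inequality and Cauchy–Schwarz, the derivative is at most
$$C\int|\mathsf A-I|^2\frac{|\nabla g|^2}g\,d\mu+C\int_\Gamma|\mathsf S-1|^2(g^++g^-)\,ds+C\Big(\int|\mathsf J-1|^2\frac{|\partial_ug|^2}g\,d\mu\int\Psi\,d\mu\Big)^{1/2}.$$
Put $\mathcal H(u)=\iint\Psi\,\mathsf J(z)\,\mu(dz)\mu(dx)$. Integrating over $x$ and using Lemma 12 and (10), we get
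$$\mathcal H'(u)\le\frac Cu\Big(\epsilon^2\log^2n+\epsilon\log n\sqrt{\mathcal H(u)}\Big),\qquad u_0:=n^{-4}\le u\le M.\tag{11}$$

**Step 3: the initial value.** In either environment, a stationary path hits a barrier by time $u_0$ with probability $O(\sqrt{u_0})$. So both Lebesgue transition densities at time $u_0$ are within $O(n^{-2})$, in $L^1(dx\,dz)$, of the free Gaussian kernel.

Next, $|\Phi x-\Phi z|=(1+O(h/v))|x-z|$, and the two distances are equal unless $x$ or $z$ lies in $\mathcal K$. So the Gaussian kernels at $(\Phi x,\Phi z)$ and at $(x,z)$ have integrated squared Hellinger distance at most $C|\mathcal K|(h/v)^2$. Thus $\mathcal H(u_0)\le C(n^{-2}+\epsilon^2)$.

Note that $t=T/n\ge u_0$. Integrate (11) and solve the resulting quadratic inequality for $\sup_{[u_0,t]}\sqrt{\mathcal H}$. This gives
$$\mathcal H(t)\le C(n^{-2}+\epsilon^2\log^4n).\tag{12}$$

**Step 4: comparing neighbours.** For $x\in D_\omega\setminus R_j$, the points $\Phi_\omega^{-1}x$ and $\Phi_{\omega^j}^{-1}x$ coincide unless $x\in\mathcal K_j$. In that case a segment of length at most $h$ joins them inside one compartment of $\theta$. In particular, $\rho$ takes the same value at both.

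Change one argument of the symmetric kernel $g_t$ at a time, and apply Lemma 12 along these segments. This gives
$$\iint_{(D_\omega\setminus R_j)^2}\Big(\sqrt{g_t(\Phi_\omega^{-1}x,\Phi_\omega^{-1}z)}-\sqrt{g_t(\Phi_{\omega^j}^{-1}x,\Phi_{\omega^j}^{-1}z)}\Big)^2dx\,dz\le C\,wv\,\frac{h^2\log^2n}t .$$
The right side is at most $C\epsilon^2\log^2n$, since $wh\le t$.

Combine this with (12) for both $\omega$ and $\omega^j$, and remove the added $n^{-2}$ at a cost $O(n^{-2})$. The integral in the statement is at most $C(n^{-2}+\epsilon^2\log^4n)$. By (8) and $\gamma\le1/40$, this is at most $n^{-1+1/40-1/6+o(1)}\le n^{-9/8}$. ∎

### 5.4 The polynomial term

Work under $\mathbb P_\omega$, with $Y_k=X_{kt}$. Let $E_j$ be the event that no sample lies in $R_j$. Let $\Lambda_j^\omega$ be $1_{E_j}$ times the likelihood ratio of $\omega^j$ to $\omega$. Writing $q(x,R)=\int_Rq(x,z)\,dz$, put
$$V_j(x)=q^\omega(x,R_j)+1\{x\notin R_j\}\,q^{\omega^j}(x,R_j),\qquad\mathcal V_j=\sum_{k<n}V_j(Y_k).$$
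We prove three claims, each holding with probability $1-o(1)$, uniformly in $\omega$.

**Claim 1: $\mathcal V_j\le\frac\gamma4\log n$ for all $j$.**

Lemma 4 and reversibility give $\|V_j\|_\infty\le Cwh/t=o(1)$ and $\int V_j\,dx\le Cwh$. Therefore
$$\sup_x\mathbb E_xV_j(Y_k)\le d_k:=Cwh\big(1+1/(kt)\big),\qquad k\ge1.$$
Expand the product below and apply the Markov property, using stationarity for the first factor. In each term the gaps between successive indices, counted from $-1$, add up to at most $n$. So
$$\mathbb E\prod_{k<n}\big(1+24V_j(Y_k)\big)\le n^\gamma\sum_{l\ge0}\Big(24\sum_{k=1}^nd_k\,n^{-\gamma k/n}\Big)^l .$$
By (8), the inner sum is at most $Cwh\,n/(\gamma\log n)+C(wh/t)\log n\le C'\alpha$. Fix $\alpha$ with $24C'\alpha\le1/2$. Since $1+24V_j\ge e^{12V_j}$ for large $n$, we get $\mathbb Ee^{12\mathcal V_j}\le2n^\gamma$. So $\mathbb P(\mathcal V_j>\frac\gamma4\log n)\le2n^{-2\gamma}$. Take a union bound over $j\le N$.

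**Claim 2: at least $cn^{\gamma/2}$ of the events $E_j$ occur.**

Let $k_j$ be the first $k$ with $\sum_{l\le k}V_j(Y_l)>\frac\gamma4\log n$, and define
$$Z_j=\prod_{k<n\wedge k_j}\frac{1\{Y_{k+1}\notin R_j\}}{1-q^\omega(Y_k,R_j)} .$$
This is the terminal value of a mean-one martingale, and $Z_j\le n^{\gamma/2}$. The cells are disjoint and $1-a-b\le(1-a)(1-b)$ for $a,b\geq0$. Hence $\mathbb EZ_jZ_l\le1$ for $j\ne l$, and
$$\operatorname{Var}\Big(N^{-1}\sum_jZ_j\Big)\le n^{\gamma/2}/N\to0 .$$
So with probability $1-o(1)$, at least $\frac12Nn^{-\gamma/2}$ of the $Z_j$ are positive. By Claim 1, no product is stopped early. Also $\mathbb P(Y_0\in\bigcup_jR_j)\to0$. Outside these exceptional events, $Z_j>0$ implies $E_j$.

**Claim 3: $\Lambda_j^\omega\ge ce^{-\mathcal V_j}1_{E_j}$ for all $j$.**

Abbreviate $q=q^\omega$ and $q'=q^{\omega^j}$. Let $\mathbb E_k$ be conditional expectation given $Y_0,\dots,Y_k$, and put
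$$\zeta_k=1\{Y_k,Y_{k+1}\notin R_j\}\Big(\sqrt{(q'/q)(Y_k,Y_{k+1})}-1\Big),$$
$$H_k=1\{Y_k\notin R_j\}\int_{R_j^c}\big(\sqrt{q'(Y_k,z)}-\sqrt{q(Y_k,z)}\big)^2dz .$$
Then $\mathbb E_k\zeta_k^2\le H_k$. The identity $2(\sqrt{qq'}-q)=q'-q-(\sqrt{q'}-\sqrt q)^2$ gives $2\mathbb E_k\zeta_k\ge-V_j(Y_k)-H_k$.

By Proposition 13, $\mathbb E\sum_kH_k\le Cn^{-1/8}$. So outside an event of probability $Cn^{-1/8}$,
$$\sum_kH_k\le1,\qquad\sum_k\zeta_k^2\le\tfrac14,\qquad\Big|\sum_k(\zeta_k-\mathbb E_k\zeta_k)\Big|\le1 .$$
Since $Nn^{-1/8}\to0$, we may assume this for all $j$ at once.

On $E_j$, we have $\Lambda_j^\omega=(1+o(1))\prod_k(1+\zeta_k)^2$. Using $\log(1+\zeta)\ge\zeta-\zeta^2$ for $|\zeta|\le1/2$, the product is at least $e^{-\mathcal V_j-4}$. This proves the claim.

Together, the three claims give $\sum_j\Lambda_j^\omega\ge cn^{\gamma/4}\to\infty$. Lemma 11 yields the lower bound $h/2=c(\log n/n)^{\beta/(\beta+1)}$. With §5.2, this proves Theorem 1(b). ∎

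## References

[AAL] E. Aamari, C. Aaron, C. Levrard, Minimax boundary estimation and estimation with boundary, *Bernoulli* (2023).

[B] N. Berestycki, An elementary approach to Gaussian multiplicative chaos, *Electron. Commun. Probab.* (2017).

[BC] A. Boulkhemair, A. Chakib, On the uniform Poincaré inequality, *Comm. Partial Differential Equations* (2007).

[BK] D. Belius, N. Kistler, The subleading order of two dimensional cover times, *Probab. Theory Related Fields* (2017).

[BRS] V. Bogachev, M. Röckner, S. Shaposhnikov, Distances between transition probabilities of diffusions and applications to nonlinear Fokker–Planck–Kolmogorov equations, *J. Funct. Anal.* (2016).

[CFLP] A. Cholaquidis, R. Fraiman, G. Lugosi, B. Pateiro-López, Set estimation from reflected Brownian motion, *J. R. Stat. Soc. B* (2016).

[DPRZ] A. Dembo, Y. Peres, J. Rosen, O. Zeitouni, Cover times for Brownian motion and random walks in two dimensions, *Ann. of Math.* (2004).

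[DRZ] A. Dembo, J. Rosen, O. Zeitouni, Limit law for Brownian cover time of the two-dimensional torus, arXiv:2610.03555.

[FOT] M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.

[Gr] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[Gu] T. Guillaume, Spectral-capacitary bounds for homological recovery from reflected Brownian trajectories, arXiv:2606.23025.

[KT] A. Korostelev, A. Tsybakov, *Minimax Theory of Image Reconstruction*, Springer, 1993.

[KV] C. Kipnis, S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, *Comm. Math. Phys.* (1986).

[L] A. Lejay, The snapping out Brownian motion, *Ann. Appl. Probab.* (2016).

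[S] M. A. Schmidt, A simple proof of the DPRZ theorem for 2D cover times, arXiv:1805.09744.

[VS] A. Van Werde, J. Sanders, Recovering semipermeable barriers from reflected Brownian motion, arXiv:2412.14740.
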